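\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal A}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\Num}{\mathrm{Num}}
\newcommand{\shH}{\mathcal H}
\newcommand{\Mbar}{\overline{\mathfrak M}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title[Finiteness of mini-walls]
{A short proof of the finiteness of mini-walls for Bridgeland stability
conditions on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Mini-walls, Bridgeland stability, polynomial stability, large volume limit.}
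\subjclass[2020]{Primary 14D20; Secondary 14F08, 14J60}

\begin{abstract}
Along the ray $(Z_m, \mathcal P_m)$, $m>0$, of Bridgeland stability conditions on a
smooth projective surface, the mini-walls of a given numerical type are locally finite
and bounded, by a theorem of Lo and Qin. We give an elementary proof, by showing that the
square of a mini-wall is a rational number with bounded numerator. The only geometric
inputs are the Bogomolov inequality for sheaves and the Hodge Index Theorem. The same
estimates give an explicit value of $m$ beyond which Bridgeland semistability agrees
with polynomial semistability.
\end{abstract}

\maketitle

\section{\bf Introduction}

Stability conditions on triangulated categories were introduced by Bridgeland
\cite{Bri1}. Let $X$ be a smooth complex projective surface, and let
$\beta, \omega \in \Num(X)_\R$ with $\omega$ ample. The work of Bridgeland \cite{Bri2}
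and Arcara-Bertram \cite{AB} attaches to these classes a ray $(Z_m, \mathcal P_m)$,
$m>0$, of stability conditions on $\mathcal D^b(X)$. Its limit as $m \to +\infty$ is a
polynomial stability condition $(Z_\Omega, \mathcal P_\Omega)$ in the sense of Bayer
\cite{Bay}. The semistable objects of a numerical type $\mathfrak t = (r, c_1, c_2)$ can
change only at certain values of $m$, which Lo and Qin \cite{LQ} named {\it mini-walls}
(see Definition~\ref{def-wall}). The purpose of this paper is to give a short proof of
their main result, Theorem~1.1 in \cite{LQ}, in the following form.

\begin{theorem} \label{intro1}
Fix a numerical type $\mathfrak t$ and classes $\beta, \omega \in \Num(X)_\Q$ with
$\omega$ ample. Let $W$ be the set of all mini-walls of type
$(\mathfrak t, \beta, \omega)$ in $(0, +\infty)$.
\begin{enumerate}
\item[(i)] For every $a>0$, the set $W \cap [a, +\infty)$ is finite.
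\item[(ii)] $W$ is bounded above by an explicit number $M$ which depends only on
$\mathfrak t$, $\beta$ and $\omega$.
\end{enumerate}
\end{theorem}

We also recover Theorem~4.4 in \cite{LQ}, where $\beta$ need not be rational.

\begin{theorem} \label{intro2}
Fix $\mathfrak t$, a class $\beta \in \Num(X)_\R$ and an ample class
$\omega \in \Num(X)_\Q$. There is an explicit number $M$, depending only on these data,
such that for $m > M$ the stability conditions $(Z_m, \mathcal P_m)$ and
$(Z_\Omega, \mathcal P_\Omega)$ have the same semistable objects of type $\mathfrak t$,
and the same $S$-equivalence relation on them.
\end{theorem}

The proof in \cite{LQ} first bounds the ranks of destabilizing objects by an argument
with sequences, and then goes through the possible shapes of polynomial semistable and
unstable objects. For the classes of $\mu_\omega$-semistable or torsion sheaves,
Maciocia \cite{Mac} obtained explicit bounds from the nesting of walls in a half-plane;
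see also \cite{BM} for $K3$ surfaces. The shortest treatment known to us is in Sect.~6 of
the notes of Macr\`i and Schmidt \cite{MS}. There the finiteness of walls along a
rational ray follows by a brief computation from the Bogomolov inequality for
{\it Bridgeland semistable complexes}. That inequality is a theorem in its own right
\cite{BMT, BMS}, proved by an induction in which stable objects are followed across
walls towards the large volume limit.

Our proof needs neither this inequality nor the support property. It uses no deformation
of stability conditions, no bound on ranks, and no classification of limit semistable
objects. The idea is as follows. A sub-object $A \subset E$ has the same phase as $E$
when $p(A) = (\omega^2m^2/2) \, q(A)$, where $p$ and $q$ are additive functions with
discrete values. We bound $|p(A)|$, and both parts of Theorem~\ref{intro1} follow at
once. Each of the two inequalities for $p(A)$ comes from comparing $A$ with a single
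other sub-object of $E$, read off from the cohomology sheaves of $A$ or $E/A$.

Several ingredients are borrowed. The number $-p(A)$ is
$d(\mathfrak t, \beta, \omega, A)$ in \cite{LQ}, and the lack of a bound for it is
pointed out at the end of Sect.~3 there. Bounding the constant term of the central
charge on sub-objects goes back to the study of the large volume limit in Sect.~14 of
\cite{Bri2} and Sect.~4 of \cite{Bay}. Lemma~\ref{sheaf} below is a variant of a
standard estimate (compare Lemma~3.7 in \cite{LQ}), and pieces of cohomology sheaves
serve as test objects throughout \cite{LQ}. Our contribution is the pair of
Lemmas~\ref{upper} and \ref{lower}, which are uniform in $E$ and in $m$. The description
of the polynomial semistable objects by Gieseker and Uhlenbeck spaces in Sect.~5 of
\cite{LQ} is independent of mini-walls, and we do not revisit it.

Sect.~2 contains the definitions. We prove Theorem~\ref{intro1} in Sect.~3 and
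Theorem~\ref{intro2} in Sect.~4.

\bigskip\noindent
{\bf Conventions}: We write $\mathcal D^b(X)$ for the bounded derived category of
coherent sheaves and $\shH^i(G)$ for the cohomology sheaves of an object $G$. The
{\it type} of $G$ is $(\rk(G), c_1(G), c_2(G))$. Sub-objects, quotients and kernels are
taken in the abelian category $\A$ defined below. Statements in \cite{LQ} are numbered as
in the arXiv version.

\section{\bf Preliminaries}

\subsection{\bf The ray of stability conditions and its limit}
$\,$

For $G \in \mathcal D^b(X)$ and $m>0$, put $x_m = \omega^2m^2/2$ and
$$
d(G) = c_1(G)\omega - \rk(G)\,\beta\omega, \qquad
s(G) = \ch_2(G) - c_1(G)\beta + \rk(G)\,\beta^2/2.
$$
The central charge is
\begin{equation} \label{charge}
Z_m(G) = -\int_X e^{-(\beta + i\,m\omega)} \cdot \ch(G)
= x_m \rk(G) - s(G) + i\,m\,d(G).
\end{equation}

Define two torsion free sheaves, possibly zero, by
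$$
G^- = \shH^{-1}(G)/\text{torsion}, \qquad G^+ = \shH^0(G)/\text{torsion}.
$$
Let $\A$ consist of the objects $G$ such that $\shH^i(G) = 0$ for $i \ne -1, 0$, the
sheaf $\shH^{-1}(G) = G^-$ is torsion free, and the Harder-Narasimhan (HN) factors with
respect to $\mu_\omega$ satisfy $d \le 0$ for $G^-$ and $d > 0$ for $G^+$. This is the
tilted heart denoted by $\A^\sharp_{(\omega, \beta\omega)}$ in \cite{LQ}. It does not
depend on $m$. For $G \in \A$, the object $G^-[1]$ is a sub-object of $G$ with quotient
$\shH^0(G)$, and $G^+$ is a quotient of $\shH^0(G)$. The additive function $d$ is
nonnegative on $\A$, so it does not increase on passing to a sub-object or a quotient.

By \cite{Bri2, AB}, the pair $(Z_m, \A)$ defines a Bridgeland stability condition
$(Z_m, \mathcal P_m)$. In particular, a nonzero $G \in \A$ has a phase
$\phi_m(G) = \frac{1}{\pi}\arg Z_m(G) \in (0, 1]$, which equals $1$ exactly when
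$d(G) = 0$. The polynomial stability condition $(Z_\Omega, \mathcal P_\Omega)$ has
central charge $Z_\Omega(G)(m) = Z_m(G)$, and its heart $\mathcal P_\Omega((0,1])$ is
also $\A$ (Lemma~4.2 in \cite{Bay}). We abbreviate the two notions of semistability as
follows. A nonzero object $E \in \A$ is
\begin{enumerate}
\item[$\bullet$] {\it $m$-semistable} if every nonzero $A \subset E$ satisfies
$\phi_m(A) \le \phi_m(E)$;
\item[$\bullet$] {\it $\Omega$-semistable} if every nonzero $A \subset E$ satisfies
$\phi_m(A) \le \phi_m(E)$ for all $m$ beyond a bound which may depend on $A$.
\end{enumerate}
The semistable objects of $\mathcal D^b(X)$ are the shifts of these. A Jordan-H\"older
filtration of a semistable $E \in \A$ is a maximal chain of sub-objects whose nonzero
members have the same phase as $E$ (for $m \gg 0$, in the case of $\Omega$). Objects with
the same Jordan-H\"older factors are {\it $S$-equivalent}. We write
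$\Mbar_m(\mathfrak t)$ and $\Mbar_\Omega(\mathfrak t)$ for the sets of $S$-equivalence
classes of semistable objects of type $\mathfrak t$ in $\A$.

\subsection{\bf Mini-walls and comparison of phases}
$\,$

If $E \in \A$ is not $m$-semistable, the first step $A$ of its HN-filtration with respect
to $(Z_m, \mathcal P_m)$ is called its {\it leading component} at $m$. We only use that
$\phi_m(A) > \phi_m(E)$, and that $\phi_m(A) \ge \phi_m(A')$ for all nonzero
$A' \subset E$.

\begin{definition} \label{def-wall}
(Definition~3.2 in \cite{LQ})
Let $I \subset (0, +\infty)$ and $m_1, m_2 \in I$. Suppose that $E \in \A$ has type
$\mathfrak t$ and is $m_1$-semistable but not $m_2$-semistable, and let $A$ be its
leading component at $m_2$. Any $m_0 \in I$ with $\phi_{m_0}(A) = \phi_{m_0}(E)$ is
called a {\it mini-wall of type $(\mathfrak t, \beta, \omega)$ in $I$}.
\end{definition}

A mini-wall in $I$ is also one in $(0, +\infty)$, so Theorem~\ref{intro1} covers every
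$I$.

\begin{notation} \label{pq}
Fix $\mathfrak t = (r, c_1, c_2)$, and let $D$ and $S$ be the values of $d$ and $s$ on
this type. Put
$$
K = \frac{D^2}{2\omega^2} + |S|, \qquad C = K\,|D|.
$$
Define two additive functions, both vanishing on objects of type $\mathfrak t$, by
\begin{align*}
p(G) &= D\,s(G) - S\,d(G), \\
q(G) &= D\,\rk(G) - r\,d(G) = \rk(G)\,c_1\omega - r\,c_1(G)\omega.
\end{align*}
\end{notation}

\begin{remark} \label{D=0}
If $D<0$, then $\A$ has no object of type $\mathfrak t$. If $D = 0$, then all nonzero
sub-objects of an object of type $\mathfrak t$ in $\A$ have phase $1$ for all $m$. In both
cases there is no mini-wall, and the semistable objects of type $\mathfrak t$ in $\A$ and
their Jordan-H\"older filtrations are the same for every $m$ and for $\Omega$.
\end{remark}

Let $D>0$, and let $E \in \A$ have type $\mathfrak t$. For $G \in \A$ with $d(G)>0$, put
\begin{equation} \label{nu}
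\nu_m(G) = \frac{p(G) - x_m\,q(G)}{d(G)}.
\end{equation}
By \eqref{charge}, $\nu_m(G) = mD\big(\cot \pi\phi_m(E) - \cot \pi\phi_m(G)\big)$. Hence
$\nu_m$ orders such objects in the same way as $\phi_m$, and $\nu_m(E) = 0$.

\section{\bf Finiteness of mini-walls of a given type}

In the next three lemmas, we assume that $D>0$ and that $E \in \A$ is an object of type
$\mathfrak t$ which is either $m$-semistable for some $m>0$ or $\Omega$-semistable. In
both cases, each nonzero $A \subset E$ satisfies $\phi_m(A) \le \phi_m(E) < 1$ for some
$m$. Thus $0 < d(A) \le D$, and $p(A) \le x_m\,q(A)$ for that $m$. In particular, for
every sub-object $A \subset E$,
\begin{equation} \label{sign}
q(A) \le 0 \quad \Longrightarrow \quad p(A) \le 0.
\end{equation}

\begin{lemma} \label{sheaf}
Let $G$ be a sub-object or a quotient of $E$, and let $F$ be $G^+$ or $G^-$. Then
$p(F) \le K\,|d(F)| \le C$.
\end{lemma}
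\begin{proof}
Since $F$ or $F[1]$ is a subquotient of $E$, we have $|d(F)| \le D$. Let $F_i$ be the
HN-factors of the torsion free sheaf $F$ with respect to $\mu_\omega$. The Bogomolov
inequality $\ch_2(F_i) \le c_1(F_i)^2/(2\,\rk(F_i))$ for torsion free
$\mu_\omega$-semistable sheaves (Theorem~3.4.1 in \cite{HL}) and the Hodge Index Theorem
give
$$
s(F_i) \le \frac{\big(c_1(F_i) - \rk(F_i)\beta\big)^2}{2\,\rk(F_i)}
\le \frac{d(F_i)^2}{2\omega^2\,\rk(F_i)} \le \frac{d(F_i)^2}{2\omega^2}.
$$
The numbers $d(F_i)$ are all positive or all nonpositive, so
$\sum_i d(F_i)^2 \le d(F)^2 \le D\,|d(F)|$. Therefore
$s(F) \le D\,|d(F)|/(2\omega^2)$, and $p(F) = D\,s(F) - S\,d(F) \le K\,|d(F)|$.
\end{proof}

\begin{lemma} \label{upper}
Every sub-object $A \subset E$ satisfies $p(A) \le C$.
\end{lemma}
\begin{proof}
{\bf Case 1: $r \ge 0$}. Let $A' = \ker(A \to A^+)$. Then $\rk(A') = -\rk(A^-) \le 0$, so
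$q(A') = D\,\rk(A') - r\,d(A') \le 0$. By \eqref{sign} and Lemma~\ref{sheaf},
$$
p(A) = p(A') + p(A^+) \le C.
$$

{\bf Case 2: $r < 0$}. Let $B = E/A$ and $A' = \ker(E \to \shH^0(B))$, so that
$A'/A = B^-[1]$. Both $\rk$ and $d$ are nonnegative on $\shH^0(B)$, so
$q(A') = -q(\shH^0(B)) \le 0$. By \eqref{sign} and Lemma~\ref{sheaf},
\[
p(A) = p(A') + p(B^-) \le C. \qedhere
\]
\end{proof}

\begin{lemma} \label{lower}
For every nonzero $A \subset E$, there is a nonzero $A' \subset E$ such that
$$
\nu_m(A') \ge \frac{-C - x_m\,q(A)}{d(A)} \qquad \text{for all } m>0.
$$
\end{lemma}
\begin{proof}
Since $q/d = D\,\rk/d - r$, it suffices by \eqref{nu} to find a nonzero $A' \subset E$
with
\begin{equation} \label{two}
\frac{\rk(A')}{d(A')} \le \frac{\rk(A)}{d(A)}, \qquad
\frac{p(A')}{d(A')} \ge -\frac{C}{d(A)}.
\end{equation}

{\bf Case 1: $\rk(A) < 0$}. Take $A' = A^-[1] \subset A$. Then $\rk(A') \le \rk(A) < 0$
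and $0 < d(A') \le d(A)$, which gives the first inequality in \eqref{two}. By
Lemma~\ref{sheaf}, $p(A') = -p(A^-) \ge -K\,d(A')$. As $K = C/D \le C/d(A)$, the second
one follows.

{\bf Case 2: $\rk(A) \ge 0$}. Let $B = E/A$, and take $A' = \ker(E \to B^+) \supset A$.
Then $\rk(A') = \rk(A) - \rk(B^-) \le \rk(A)$ and $d(A') \ge d(A) > 0$, so
$\rk(A')/d(A') \le \rk(A)/d(A') \le \rk(A)/d(A)$. By Lemma~\ref{sheaf},
$p(A') = -p(B^+) \ge -C$, so $p(A')/d(A') \ge -C/d(A') \ge -C/d(A)$.
\end{proof}

The following is a precise form of Theorem~\ref{intro1}.

\begin{theorem} \label{main}
Let $n$ be a positive integer with $n\beta, n\omega \in \Num(X)$. Every mini-wall $m_0$
of type $(\mathfrak t, \beta, \omega)$ in $(0, +\infty)$ satisfies
\begin{equation} \label{fraction}
m_0^2 = \frac{1}{n^3\omega^2} \cdot \frac{j}{k}
\quad \text{for some positive integers $j, k$ with } j \le 2n^4C.
\end{equation}
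In particular, $m_0 \le M := \sqrt{2nC/\omega^2}$, and for each $a>0$ only finitely many
mini-walls satisfy $m_0 \ge a$.
\end{theorem}
\begin{proof}
By Remark~\ref{D=0}, we may assume that $D>0$. Let $E$, $A$ and $m_2$ be as in
Definition~\ref{def-wall}. Then $\nu_{m_0}(A) = 0 < \nu_{m_2}(A)$. Hence $q(A) \ne 0$ and
$$
\omega^2m_0^2/2 = p(A)/q(A).
$$
Let $A'$ be given by Lemma~\ref{lower}. Since $A$ is the leading component at $m_2$,
$$
\frac{p(A) - x_{m_2}\,q(A)}{d(A)} = \nu_{m_2}(A) \ge \nu_{m_2}(A')
\ge \frac{-C - x_{m_2}\,q(A)}{d(A)}.
$$
Thus $p(A) \ge -C$. Together with Lemma~\ref{upper}, this gives $|p(A)| \le C$.

The functions $n^2d$, $2n^2s$ and $nq$ take integer values, and hence so does $2n^4p$.
So \eqref{fraction} holds with $j = 2n^4|p(A)|$ and $k = n|q(A)|$. It implies that
$m_0^2 \le M^2/k \le M^2$. If $m_0 \ge a$, then $k \le M^2/a^2$, which leaves finitely
many pairs $(j, k)$.
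\end{proof}

\section{\bf Compare $\Mbar_m(\mathfrak t)$ with $\Mbar_\Omega(\mathfrak t)$ for large $m$}

The function $q$ does not involve $\beta$, so its values are discrete as soon as $\omega$
is rational. This is enough for Theorem~\ref{intro2}.

\begin{theorem} \label{limit}
Let $\beta \in \Num(X)_\R$, let $n$ be a positive integer with $n\omega \in \Num(X)$, and
let $m > M = \sqrt{2nC/\omega^2}$. An object $E \in \mathcal D^b(X)$ of type
$\mathfrak t$ is $m$-semistable if and only if it is $\Omega$-semistable, and then its
Jordan-H\"older filtrations are the same in the two senses. In particular,
$\Mbar_m(\mathfrak t) = \Mbar_\Omega(\mathfrak t)$.
\end{theorem}
\begin{proof}
Suppose that $E$ is semistable in one of the two senses. A shift changes $D$ and $S$ at
most by a sign, and so preserves $M$. We may therefore assume that $E \in \A$ and, by
Remark~\ref{D=0}, that $D>0$. Note that $x_m > nC$ and that $q$ takes values in
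$\frac{1}{n}\Z$.

Let $A \subset E$ be nonzero. We claim that $q(A) \ge 0$. If $E$ is $\Omega$-semistable,
this holds because $p(A) \le x\,q(A)$ for $x \gg 0$. If $E$ is $m$-semistable, then the
sub-object $A'$ of Lemma~\ref{lower} has $\nu_m(A') \le 0$. So
$q(A) \ge -C/x_m > -1/n$, and the claim holds again.

If $q(A) = 0$, then $\nu_{m'}(A)$ is independent of $m'$. If $q(A) > 0$, then
Lemma~\ref{upper} gives $p(A) - x_{m'}\,q(A) \le C - x_m/n < 0$ for all $m' \ge m$. In
either case, the sign of $\phi_{m'}(A) - \phi_{m'}(E)$ (negative, zero or positive) is
constant for $m' \in [m, +\infty)$. Hence $E$ is semistable in both senses, and its
sub-objects of the same phase as $E$ are the same in both. The Jordan-H\"older
filtrations are the maximal chains of these sub-objects, so they agree too.
\end{proof}

\end{document}
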